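\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\s{\sigma}
\newcommand\g{\gamma}
\newcommand\bC{{\bf C}}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp thresholds for Nash--Moser iteration\\ in singular perturbation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonlinear equations whose linearization has a right inverse that loses both derivatives and powers of a small parameter $\e$. Assuming tame bounds only on the first derivative and on its right inverse, we determine how many such bounds are needed, and how smooth and how accurate an approximate solution must be, for an exact solution to exist. The conditions are explicit, include their endpoints, and are shown to be necessary by finite-dimensional examples. The solution has the regularity given by the linearized problem. This improves theorems of Texier--Zumbrun and of Ekeland--S\'er\'e. We also show that the endpoint left out by Ekeland and S\'er\'e is false, even for maps with a tame second derivative.
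\end{abstract}

\tableofcontents

\section{Introduction}

A formal expansion for a singularly perturbed equation $\Phi^\e(u)=0$ gives an approximate solution, which we may take to be $u=0$, with a residual of size $\e^k$. When the linearized problem loses derivatives, one turns to the method of Nash and Moser \cite{N,Mo} to find an exact solution nearby. The question is how large $k$ must be, and how much regularity the argument consumes.

To describe the answer, suppose that $(\Phi^\e)'(u)$ loses $m$ derivatives. Suppose that it has a right inverse of size $\e^{-\kappa}$, which loses $r$ derivatives with respect to $u$, when $u$ is in a ball of radius about $\e^\g$ in the norm of index $r$. Let $N$ be the highest index for which these bounds are available, and let $\s$ be the index of the norm in which the residual is measured. A further exponent $\g_1$ measures the nonlinear terms in the bound for $(\Phi^\e)'$. Precise definitions are in Section \ref{sec:thm}.

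Texier and Zumbrun \cite[Theorem 2.19]{TZ} proved existence for $C^2$ maps with a tame second derivative, when $k>\max(\kappa+\g,2\kappa+\g_1)$ and $N$ is large. Ekeland and S\'er\'e \cite[Theorem 3]{ES} replaced Newton's step by Ekeland's surjection theorem \cite{E}. They dispensed with the second derivative and reached $k>\kappa+\g$, with $N=O((k-\kappa-\g)^{-1})$. This is the best general result known to us. It excludes the endpoint, it leaves $N$ implicit, and it loses a little regularity compared with the linearized problem.

We show that, for $r,m>0$ and $\g_1\le\g$, first-order tame bounds guarantee a solution \emph{if and only if}
\begin{equation}\label{iff}
N\ge(\sqrt r+\sqrt m)^2,\qquad \s\ge r+m\mu_*,\qquad k\ge\kappa+\max(\g,\mu_*\kappa),
\end{equation}
where $\mu_*$ is the smaller root of $m\mu^2-(N-m-r)\mu+r=0$. The existence part holds for all $\g_1$, with an explicit threshold, and gives a solution as regular as the linear theory predicts.

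Since $\mu_*\sim r/N$ for large $N$, there are two regimes. If $\g>0$, the endpoint $k=\kappa+\g$ is attained with finitely many derivatives. If $\g=0$, which is the setting of the main theorem of \cite{ES}, and $\kappa>0$, the endpoint is never attained. We prove that it fails even if tame bounds hold at every index, for the second derivative as well as the first.

Solutions without extra loss of regularity were obtained by H\"ormander \cite{H1,H2} in H\"older-type scales and by Baldi and Haus \cite{BH1} in Sobolev scales. These results require a tame second derivative, and the radius they give is in general quadratic in $\e^\kappa$. In \cite{BH2}, Baldi and Haus recover the larger radius for perturbative problems, and improve on the application to Schr\"odinger systems given in \cite{TZ,ES}. A continuous choice of solution is constructed in \cite{ES2}; we do not address continuity or uniqueness here. An earlier sharpness result of a different kind, for losses that grow with the index, is due to {\L}ojasiewicz and Zehnder \cite{LZ}.

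\medbreak
{\bf Plan of the paper and scheme of the main proof.}
Section \ref{sec:thm} contains the assumptions and the results. The existence theorem is proved in Section \ref{sec:pf}.

As in \cite{H1,BH1}, we remove the residual one dyadic block at a time, and feed the errors back into later blocks. As in \cite{ES}, each step is a nonlinear problem solved by continuation, so that no quadratic error arises. The new point is the way the two are combined. The block of frequency $2^j$ is corrected with a cutoff at a much higher frequency $\Lambda_j$, and the resulting error is not touched until the scheme reaches $\Lambda_j$. The error estimate bounds $\Lambda_j$ from below, and the loss in the inverse bounds it from above. The two bounds are compatible under \eqref{iff}.

In Section \ref{sec:cex} we build maps for which this transfer of error to higher frequencies really takes place, which proves necessity. Section \ref{sec:cex2} gives the example with a tame second derivative.

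\section{A sharp Nash--Moser theorem}\label{sec:thm}

\subsection{Setting}

Fix real numbers $N>m\ge0$ and $0\le r\le d\le N+r$. The index $d$ is that of the norm in which the ball is defined; the main case is $d=r$.

Let $(E_s,|\cdot|_s)_{0\le s\le N+r}$ and $(F_s,\|\cdot\|_s)_{0\le s\le N}$ be decreasing families of Banach spaces, with norms that are nondecreasing in $s$. We assume that there are linear operators $S_\theta:E_0\to E_{N+r}$, $\theta\ge1$, and a constant $C_0\ge1$ such that, for $s\le s'$,
\begin{equation}\label{smooth}
|S_\theta u|_{s'}\le C_0\theta^{s'-s}|u|_s,\qquad |u-S_\theta u|_s\le C_0\theta^{s-s'}|u|_{s'}.
\end{equation}
We assume that the family $F_s$ has such operators too, also denoted by $S_\theta$ (see however Remark \ref{rem:noF}). Spaces, norms and operators may depend on $\e\in(0,1]$, but $C_0$ may not. The symbols $\lesssim$ and $\asymp$ denote comparison up to constants independent of $\e$.

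For an integer $j\ge0$ and $u\in E_N$, put
$$[u]_j:=\max\big(|u|_0,\,2^{-jN}|u|_N\big).$$
Writing $u=S_{2^j}u+(u-S_{2^j}u)$, we find
\begin{equation}\label{interp}
|u|_s\le2C_0\,2^{js}[u]_j,\qquad 0\le s\le N.
\end{equation}
For $0<\s<N$ and $1\le q\le\infty$, let $E_{\s,q}$ be the space of those $u\in E_0$ for which
$$|u|_{\s,q}:=\inf\Big\{\big\|(2^{j\s}[u_j]_j)_{j\ge0}\big\|_{\ell^q}:\ u=\sum_{j\ge0}u_j \mbox{ in } E_0\Big\}<\infty.$$
This is the real interpolation space $(E_0,E_N)_{\s/N,q}$; see \cite{BL}. We define $[\cdot]_j$, $F_{\s,q}$ and $\|\cdot\|_{\s,q}$ in the same way on the target side. By \eqref{smooth} and \eqref{interp},
$$E_\s\hookrightarrow E_{\s,\infty},\qquad E_{\s,q}\hookrightarrow E_s\quad(s<\s),$$
uniformly in $\e$, and likewise for $F$.

\begin{ex}
If $E_s=H^s$, with the usual norm or the semiclassical norm $\|(1-\e^2\Delta)^{s/2}u\|_{L^2}$, then $E_{\s,2}=H^\s$, with norms that are equivalent uniformly in $\e$. In the H\"older--Zygmund scale, $E_{\s,\infty}=E_\s$.
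\end{ex}

Finally, fix $\bC\ge1$ and $\g,\g_1,\kappa\ge0$, and a Banach space $F_-$ in which $F_0$ is continuously embedded. We look for zeros of continuous maps
$$\Phi^\e:B^\e\to F_-,\qquad B^\e:=\{u\in E_d:\ |u|_d<\bC^{-1}\e^\g\}.$$

\subsection{First assumption: tame direct bounds}

\begin{ass}\label{ass1}
The map $\Phi^\e-\Phi^\e(0)$ sends $B^\e\cap E_N$ into $F_{N-m}$, and is G\^ateaux differentiable for the norms of $E_N$ and $F_{N-m}$. With $m_0:=\min(m,d)$, we have for $u\in B^\e\cap E_N$, $h\in E_N$ and $s\in\{0,N-m\}$,
\begin{equation}\label{direct}
\|(\Phi^\e)'(u)h\|_s\le\bC\big(|h|_{s+m}+\e^{-\g_1}|u|_{s+m}|h|_{m_0}\big).
\end{equation}
\end{ass}

By the mean value inequality, $\Phi^\e-\Phi^\e(0)$ is then continuous from $B^\e\cap E_N$ to $F_{N-m}$.

\subsection{Second assumption: tame inverse bounds}

\begin{ass}\label{ass2}
For $u\in B^\e\cap E_{N+r}$ and $g\in F_N$, there is $\Psi^\e(u)g\in E_N$ such that $(\Phi^\e)'(u)\Psi^\e(u)g=g$ and, for $s\in\{0,N\}$,
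\begin{equation}\label{inverse}
|\Psi^\e(u)g|_s\le\bC\e^{-\kappa}\big(\|g\|_s+|u|_{s+r}\|g\|_0\big).
\end{equation}
\end{ass}

We do not need $\Psi^\e$ to be linear in $g$ or continuous in $u$. A loss of derivatives with respect to $g$ is absorbed in $m$ by shifting the indices of $F$; see Remark \ref{rem:dict}.

\subsection{Third assumption: existence of an approximate solution}

\begin{ass}\label{ass3}
For some $\s$ satisfying
\begin{equation}\label{adm}
\s>d,\qquad \nu:=N-m-\s>0,\qquad (\s-r)\nu\ge rm,
\end{equation}
some $q\in[1,\infty]$, and some
\begin{equation}\label{kc}
k\ge k_c:=\kappa+\max\Big(\g,\ \mu\kappa,\ \frac{\mu(\kappa+\g_1)}{1+\mu}\Big),\qquad \mu:=\frac r\nu,
\end{equation}
we have $\|\Phi^\e(0)\|_{\s,q}\le c\,\e^k$. Here $c>0$ is the constant of Theorem {\rm\ref{th1}}.
\end{ass}

The third entry of the maximum in \eqref{kc} is a convex combination of $\mu\kappa$ and $\g_1$, so it can be dropped when $\g_1\le\g$.

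When $r,m>0$, condition \eqref{adm} is governed by the polynomial
\begin{equation}\label{P}
P(\s):=rm-(\s-r)(N-m-\s)=\s^2-(N-m+r)\s+rN.
\end{equation}
Put $N_*:=(\sqrt r+\sqrt m)^2$. If $N<N_*$, then $P>0$ on $[r,\infty)$. If $N\ge N_*$, then $P$ has roots $r<\s_-\le\s_+<N-m$, and for $d=r$ condition \eqref{adm} means $\s_-\le\s\le\s_+$. The smallest value of $\mu$ is reached at $\s=\s_-$. It is
\begin{equation}\label{mustar}
\mu_*=\frac{2r}{N-m-r+\sqrt{(N-m-r)^2-4rm}},\qquad\mbox{and}\qquad \s_-=r+m\mu_*.
\end{equation}

\subsection{Results}

\begin{theo}[Existence]\label{th1}
There are $c,C>0$, depending only on $m$, $r$, $d$, $N$, $\s$, $C_0$ and $\bC$, with the following property. Under Assumptions {\rm\ref{ass1}}, {\rm\ref{ass2}} and {\rm\ref{ass3}}, for every $\e\in(0,1]$ there is $u^\e\in B^\e$ such that $\Phi^\e(u^\e)=0$ and
\begin{equation}\label{est}
|u^\e|_{\s,q}\le C\e^{-\kappa}\|\Phi^\e(0)\|_{\s,q}.
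\end{equation}
\end{theo}

The next result shows that the conditions on $N$, $\s$ and $k$ cannot be weakened.

\begin{theo}[Optimality]\label{th2}
Let $d=r>0$, $N>m>0$, $0<\s<N$, $1\le q\le\infty$, $\g,\g_1,\kappa\ge0$ and $k\in\R$. In each of the cases below, there are finite-dimensional scales and real-analytic maps $\Phi^\e$, with invertible derivatives, that satisfy Assumptions {\rm\ref{ass1}} and {\rm\ref{ass2}} for some $\bC$, that satisfy $\|\Phi^\e(0)\|_{\s,q}=o(\e^k)$, and that have the stated property for small $\e$.
\begin{itemize}
\item[\rm(i)] If $N<N_*$, or if $N\ge N_*$ and $\s<\s_-$: $\Phi^\e$ has no zero in $B^\e$.
\item[\rm(ii)] If $N\ge N_*$ and $k<\kappa+\max(\g,\mu_*\kappa)$: $\Phi^\e$ has no zero in $B^\e$.
\item[\rm(iii)] If $N\ge N_*$, and either $\s>\s_+$, or $\s\in[\s_-,\s_+]$ and $k<\kappa+\mu\kappa$: whatever the constant $C$, no zero of $\Phi^\e$ in $B^\e$ satisfies \eqref{est}.
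\end{itemize}
\end{theo}

\begin{cor}\label{cor}
With parameters as in Theorem {\rm\ref{th2}} and $\g_1\le\g$, the following statements are equivalent.
\begin{itemize}
\item Every family that satisfies Assumptions {\rm\ref{ass1}} and {\rm\ref{ass2}} and $\|\Phi^\e(0)\|_{\s,q}=o(\e^k)$ has a zero in $B^\e$ for small $\e$.
\item Conditions \eqref{iff} hold.
\end{itemize}
\end{cor}

\begin{proof}
Necessity is Theorem \ref{th2}(i)--(ii). For sufficiency, apply Theorem \ref{th1} at the index $\s_-$, using $\|\cdot\|_{\s_-,q}\le\|\cdot\|_{\s,q}$.
\end{proof}

The examples behind Theorem \ref{th2} may have large second derivatives. Bounding the second derivative, as is done in \cite{TZ}, has little effect on the threshold for $k$:

\begin{theo}[Tame second derivative]\label{th3}
Let $d=r>0$, $N>m\ge0$, $\kappa>0$, $\g=\g_1=0$, and
$$k<\kappa+\frac{\kappa r}{N+2r-m}.$$
There are scales of norms on $\R^2$ and real-analytic maps $\Phi^\e:\R^2\to\R^2$ with the following properties.
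\begin{itemize}
\item[\rm(a)] At every $u\in\R^2$, bound \eqref{inverse} holds for $0\le s\le N$. For $-m\le s\le N-m$, bound \eqref{direct} holds with $|h|_0$ in place of $|h|_{m_0}$, and
$$\begin{gathered}
\|\Phi^\e(u)\|_s\lesssim1+|u|_{s+m},\\
\|(\Phi^\e)''(u)(h,h')\|_s\lesssim|h|_{s+m}|h'|_0+|h|_0|h'|_{s+m}+|u|_{s+m}|h|_0|h'|_0.
\end{gathered}$$
\item[\rm(b)] $\|\Phi^\e(0)\|_s=o(\e^k)$ for every $s$.
\item[\rm(c)] $\Phi^\e$ has a single zero $u^\e$, and $|u^\e|_r\to\infty$ as $\e\to0$.
\end{itemize}
If $k=\kappa$, the family can be chosen so that {\rm(a)} holds with no upper limit on $s$, with constants depending on $s$.
\end{theo}

\subsection{Remarks}

We first relate our assumptions to the earlier ones.

\begin{rem}\label{rem:dict}
In the notation of {\rm\cite{TZ}}, our spaces $E_s$ and $F_s$ are $E_{s_0+m+s}$ and $F_{s_0+m+r'+s}$, our $m$ is $m+r'$, our $\g$ is $\max(\g_0,\g)$, and $d=r$. One may take $N=s_1-s_0-m-\max(m,r)$. Our optimality statements concern maps defined on the single ball $B^\e$.

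In the notation of {\rm\cite{ES}}, our spaces are $V_{s_0+s}$ and $W_{s_0+\ell'+s}$, our $m$ is $m+\ell'$, and $r=\ell$, $d=\max(m,\ell)$, $\kappa=g$, $\g=\g_1=0$. Their condition on the regularity of the data becomes $\s>d$. Thus Theorem {\rm\ref{th1}} contains {\rm\cite[Theorem 3]{ES}} for tame right-invertible differentials, and replaces the factor $\e^{-g'}$, $g'>g$, in its estimate by $\e^{-g}$. (We do not consider their alternative hypothesis of Galerkin invertibility.) Theorem {\rm\ref{th3}} shows that their theorem is false for $g'=g$ when $g,\ell>0$, and that the number of derivatives must grow like $(g'-g)^{-1}$.

A version of the theorem with $\g>0$ is also given in {\rm\cite{ES}}. It allows an extra factor $\e^{-\g}$ in the last term of \eqref{inverse}, and reduces to the case $\g=0$ when all norms are multiplied by $\e^{-\g}$.
\end{rem}

Next we make the endpoint explicit.

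\begin{rem}\label{rem:end}
Let $\g>0$ and $\s>d$. Then \eqref{adm} holds, and $k_c=\kappa+\g$, as soon as $N>m+\s$ and
$$N\ge m+\s+r\max\Big(\frac m{\s-r},\ \frac{\kappa+\max(\g_1-\g,0)}\g\Big).$$
So the regularity requirement stays bounded as $k$ decreases to $\kappa+\g$, whereas it blows up at the thresholds of {\rm\cite{TZ}} and {\rm\cite{ES}}.
\end{rem}

\begin{ex}
The exponents found for relaxation profiles in {\rm\cite[Section 5]{TZ}} are $m=r=\kappa=\g=1$ and $\g_1=1/2$. For these values, {\rm\cite{TZ}} asks for $k>5/2$ and {\rm\cite{ES}} for $k>2$, both with $N$ large. Theorem {\rm\ref{th1}} applies with $k=2$, $\s=2$ and $N=4$. With $\s=2$ and $N=4$ one cannot lower $k$, and for no value of $k$ can one lower $N$.
\end{ex}

We close with the limits of the optimality statements.

\begin{rem}
Corollary {\rm\ref{cor}} is exact for the class defined by Assumptions {\rm\ref{ass1}} and {\rm\ref{ass2}}. Suppose that one also assumes a tame second derivative, or that $\g_1>\g$. If $\g>0$, the threshold for $k$ is still exactly $\kappa+\g$ once $N$ is large, by Remark {\rm\ref{rem:end}} and because the example for $k<\kappa+\g$ is affine. If $\g=\g_1=0$ and the second derivative is tame, Theorems {\rm\ref{th1}} and {\rm\ref{th3}} place the threshold between
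$$\kappa+\frac{\kappa r}{N+2r-m}\qquad\mbox{and}\qquad\kappa+\mu_*\kappa,$$
and both are $\kappa+\kappa r/N+O(N^{-2})$. We have not determined the exact thresholds for every $N$ in these variants, nor when \eqref{direct} is also assumed for $s>N-m$.
\end{rem}

\section{Proof of Theorem \ref{th1}}\label{sec:pf}

We drop the superscript $\e$. Multiply all the norms of the family $F_s$ by $\bC\e^{-\kappa}$, which does not affect \eqref{smooth}. In the new norms, set
$$\rho:=\|\Phi(0)\|_{\s,q},\quad R:=\bC^{-1}\e^\g,\quad a:=\bC^2\e^{-\kappa},\quad\beta:=\e^{-\g_1},\quad A:=a(1+\beta\rho).$$
We may assume $\rho>0$. The tame bounds become
\begin{align}
\|\Phi'(u)h\|_s&\le a\big(|h|_{s+m}+\beta|u|_{s+m}|h|_{m_0}\big),&& s\in\{0,N-m\},\label{d}\\
|\Psi(u)g|_s&\le\|g\|_s+|u|_{s+r}\|g\|_0,&& s\in\{0,N\}.\label{i}
\end{align}
We have $\rho\le\bC c\,\e^{k-\kappa}$. If $\bC c\le1$, then $A\le2\bC^2\e^{-\kappa}\max(1,\e^{k-\kappa-\g_1})$, and \eqref{kc} gives
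\begin{equation}\label{small}
\rho\le c_1R,\qquad\rho A^\mu\le c_1,\qquad\mbox{where } c_1:=\bC^2(2\bC^2)^\mu c.
\end{equation}
We must find a zero with $|u|_{\s,q}\le C\rho$ when $c_1$ is small. In this section, $C$, $C_1$ and $C_2$ depend only on $m,r,d,N,\s$ and $C_0$. A large constant $K$ will be chosen in terms of these, and then $c_1$ in terms of $K$.

The proof uses four lemmas. The first replaces Newton's step. It is a variant of Ekeland's surjection theorem \cite[Theorem 2]{E} and of the multidirectional mean value inequality \cite{CL}, and we prove it by the ordering argument of \cite{BB}. See \cite{IZ} for related statements in the Nash--Moser context.

\begin{lem}\label{l1}
Let $X$ and $Y$ be Banach spaces, and let $D\subset X$ be closed, bounded and convex, with $0\in D$. Let $f$ be a continuous map from a neighborhood of $D$ to $Y$, with $f(0)=0$. Let $g\in Y$ and $\eta>0$. Assume that for each $x\in D$ there is $h\in D$ such that the directional derivative $f'(x)h$ exists and $\|f'(x)h-g\|_Y\le\eta$. Then $\|f(x)-g\|_Y\le2\eta$ for some $x\in D$.
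\end{lem}

\begin{proof}
The set
$$\mathcal K:=\{(t,x)\in[0,1]\times X:\ x\in tD,\ \|f(x)-tg\|_Y\le2\eta t\}$$
is closed and contains $(0,0)$. Fix $L>\sup_{h\in D}|h|_X$, and order $\mathcal K$ by declaring $(t,x)\preceq(t',x')$ when $|x'-x|_X\le L(t'-t)$. Along a chain, $t$ is monotone and bounded. The chain is therefore a Cauchy net, and its limit is an upper bound in $\mathcal K$. By Zorn's lemma, there is a maximal element $(t,x)$.

Suppose that $t<1$, and let $h$ be associated with $x$. For small $t'>0$, convexity gives $x+t'h\in(t+t')D$, and
$$\|f(x+t'h)-(t+t')g\|_Y\le2\eta t+\eta t'+o(t')\le2\eta(t+t').$$
Then $(t+t',x+t'h)$ belongs to $\mathcal K$ and is strictly larger than $(t,x)$, a contradiction. Hence $t=1$.
\end{proof}

We now choose the cutoffs. Given $K\ge2$, let
$$\Lambda_j:=2^{p(j)},\qquad p(j):=\Big\lceil\frac{\log_2(KA)+j(N-\s)}\nu\Big\rceil.$$
Since $N-\s\ge\nu$ and $KA>1$, the function $p$ is strictly increasing and $p(j)>j$. The last condition in \eqref{adm} is equivalent to $r(N-\s)\le\s\nu$. Hence
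\begin{equation}\label{Lam}
A\,2^{j(N-\s)}\le K^{-1}\Lambda_j^\nu,\qquad\Lambda_j^r\le2^r(KA)^\mu\,2^{j\s}.
\end{equation}
The first inequality will make the errors small. The second will control the loss in \eqref{i}.

By the definition of $\rho$, we can write $-\Phi(0)=\sum_{j\ge0}v_j$, with
$$[v_j]_j\le2^{-j\s}\alpha_j,\qquad\alpha_j>0,\qquad\|\alpha\|_{\ell^q}\le3\rho.$$
Let $\zeta:=(N-\s)/2$ and $\tau:=\frac12(1-2^{-\nu})(1-2^{-\zeta})$. Define positive sequences by
\begin{equation}\label{maj}
\delta_j:=\alpha_j+\tau\sum_{i:\,p(i)\le j}2^{-\nu(j-p(i))}\omega_i,\qquad\omega_j:=\sum_{i\le j}2^{-\zeta(j-i)}\delta_i.
\end{equation}
This is an inductive definition, because $p(i)>i$. Put $H_j:=2\cdot2^{j(N-\s)}\omega_j$.

\begin{lem}\label{l2}
We have $\delta_j\le\omega_j$, $\|\omega\|_{\ell^q}\le C\rho$, and $\sum_{i\le j}H_i\le CH_j$.
\end{lem}

\begin{proof}
The first claim is clear. Take $\ell^q$ norms over a finite range $0\le j\le J$. Young's inequality and the injectivity of $p$ give
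$$\|\omega\|\le(1-2^{-\zeta})^{-1}\|\delta\|,\qquad\|\delta\|\le\|\alpha\|+\tau(1-2^{-\nu})^{-1}\|\omega\|\le\|\alpha\|+\tfrac12\|\delta\|.$$
The second claim follows on letting $J\to\infty$. For $i\le j$ we have $\omega_i\le2^{\zeta(j-i)}\omega_j$, so that $H_i\le2^{-\zeta(j-i)}H_j$. This proves the third.
\end{proof}

The $j$-th correction will be found in the closed, bounded, convex subset of $E_{N+r}$ given by
$$D_j:=\big\{h\in E_{N+r}:\ [h]_j\le2C_02^{-j\s}\omega_j,\ \ |h|_{N+r}\le C_0\Lambda_j^rH_j\big\}.$$

\begin{lem}\label{l3}
Let $c_1$ be small enough, depending on $K$. Let $u\in D_0+\dots+D_j$, and let $g\in F_N$ satisfy $[g]_j\le2^{-j\s}\omega_j$. Then $|u|_d\le R/2$, the vector $h:=S_{\Lambda_j}\Psi(u)g$ belongs to $D_j$, and
\begin{equation}\label{err}
\|\Phi'(u)h-g\|_s\le C_1A\Lambda_j^{s+m-N}H_j,\qquad s\in\{0,N-m\},
\end{equation}
with $C_1$ independent of $K$.
\end{lem}

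\begin{proof}
By \eqref{interp} and Lemma \ref{l2}, we have $|u|_t\le C\rho\sum_{i\le j}2^{i(t-\s)}$ for $0\le t\le N$. Since $m_0\le d<\s$, it follows that
\begin{equation}\label{ut}
|u|_d\le C\rho,\qquad|u|_t\le C\rho\,2^{j(t-m_0)}\le C\rho\Lambda_j^{t-m_0}\quad(m_0\le t\le N).
\end{equation}
By \eqref{small}, $|u|_r\le|u|_d\le R/2\le1$ if $c_1$ is small. In particular $z:=\Psi(u)g$ is defined.

Lemma \ref{l2} also gives $|u|_{N+r}\le C\Lambda_j^rH_j$ and $\|g\|_0\le C\rho2^{-j\s}$. By the second inequality in \eqref{Lam} and by \eqref{small},
$$|u|_{N+r}\|g\|_0\le CK^\mu\rho A^\mu H_j\le H_j/2$$
if $c_1$ is small. As $\|g\|_N\le H_j/2$, bound \eqref{i} yields $|z|_N\le H_j$ and $|z|_0\le2\|g\|_0$. Thus $[z]_j\le2\cdot2^{-j\s}\omega_j$, and $h\in D_j$ by \eqref{smooth}.

Finally, $\Phi'(u)h-g=-\Phi'(u)w$, where $w:=z-S_{\Lambda_j}z$ satisfies $|w|_t\le C_0\Lambda_j^{t-N}H_j$ for $0\le t\le N$. By \eqref{d} and \eqref{ut},
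$$\|\Phi'(u)w\|_s\le Ca\big(\Lambda_j^{s+m-N}+\beta\rho\,\Lambda_j^{s+m-m_0}\Lambda_j^{m_0-N}\big)H_j,$$
which is \eqref{err}.
\end{proof}

The last lemma distributes an error over the frequencies above the cutoff.

\begin{lem}\label{l4}
Let $p\ge0$ be an integer, and let $e\in F_{N-m}$ satisfy $\|e\|_s\le Q\,2^{p(s+m-N)}$ for $s\in\{0,N-m\}$. Then $e=\sum_{l\ge p}e_l$ in $F_0$, with $[e_l]_l\le C_2Q\,2^{l(m-N)}$.
\end{lem}

\begin{proof}
Take $e_p:=S_{2^p}e$, and $e_l:=(S_{2^l}-S_{2^{l-1}})e$ for $l>p$. By \eqref{smooth}, $\|e_l\|_N\le2C_02^{lm}Q$ for all $l\ge p$, and $\|e_p\|_0\le C_0\|e\|_0$. Moreover $\|e-S_{2^l}e\|_0\le C_02^{l(m-N)}Q$. This gives the convergence of the series, and the bound on $\|e_l\|_0$ for $l>p$.
\end{proof}

\begin{proof}[End of the proof of Theorem {\rm\ref{th1}}]
Fix $K\ge2$ with $4C_1C_2\le\tau K$, and then $c_1$ as in Lemma \ref{l3}. We construct $h_j\in D_j$ and $e_{j,l}\in F_N$, $l\ge p(j)$, by induction on $j$. With
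$$u_j:=\sum_{i<j}h_i,\qquad g_j:=v_j-\sum_{i:\,p(i)\le j}e_{i,j},$$
they will satisfy
\begin{gather}
\Phi(u_{j+1})-\Phi(u_j)=g_j+\sum_{l\ge p(j)}e_{j,l},\label{step}\\
[e_{j,l}]_l\le\tau\,2^{-l\s}\,2^{-\nu(l-p(j))}\omega_j.\label{ejl}
\end{gather}

Suppose that this has been done for all indices less than $j$. Then $g_j$ is defined, since $p(i)\le j$ implies $i<j$. By \eqref{ejl} and \eqref{maj},
$$[g_j]_j\le2^{-j\s}\delta_j\le2^{-j\s}\omega_j.$$
We apply Lemma \ref{l1} with $X=E_{N+r}$, $D=D_j$, $f(x)=\Phi(u_j+x)-\Phi(u_j)$, $g=g_j$, and $Y=F_{N-m}$ with the equivalent norm $\max(\Lambda_j^{N-m}\|\cdot\|_0,\|\cdot\|_{N-m})$. By Lemma \ref{l3}, its hypothesis holds with $\eta=C_1AH_j$. We obtain $h_j\in D_j$ such that
$$e:=\Phi(u_j+h_j)-\Phi(u_j)-g_j$$
satisfies the hypothesis of Lemma \ref{l4} with $p=p(j)$ and $Q=2C_1AH_j$. By the first inequality in \eqref{Lam}, $Q\le4C_1K^{-1}2^{\nu p(j)}\omega_j$. Since $m-N=-\s-\nu$, Lemma \ref{l4} gives \eqref{step} and \eqref{ejl}. This completes the induction.

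Summing \eqref{step} over $j<n$, we find
$$\Phi(u_n)=-\sum_{l\ge n}v_l+\sum_{i<n}\ \sum_{l\ge\max(n,p(i))}e_{i,l}.$$
By \eqref{ejl} and \eqref{maj},
$$\|\Phi(u_n)\|_0\le\sum_{l\ge n}2^{-l\s}\delta_l\le C\rho\,2^{-n\s}.$$
By \eqref{interp} and $d<\s$, the series $u:=\sum_jh_j$ converges in $E_d$, and $|u|_d\le R/2$. As $\Phi:B\to F_-$ is continuous, $\Phi(u)=0$. Finally, $|u|_{\s,q}\le2C_0\|\omega\|_{\ell^q}\le C\rho$, which is \eqref{est}.
\end{proof}

\begin{rem}\label{rem:noF}
In {\rm\cite{TZ}}, regularizing operators are assumed only on the family $E_s$. We used those on $F_s$ only in Lemma {\rm\ref{l4}}. They can be avoided if the family $E_s$ and \eqref{smooth} extend to the index $N+\max(m,r)$, and Assumption {\rm\ref{ass1}} also holds with $N+m$ in place of $N$.

Indeed, take $X=E_{N+\max(m,r)}$, and add the condition $|h|_{N+m}\le C_0\Lambda_j^mH_j$ to the definition of $D_j$. In Lemma {\rm\ref{l3}} we then have $|u|_{N+m}\le C\Lambda_j^mH_j$ and $|h|_{m_0}\le C\rho$. Hence
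$$\|\Phi'(u)h-g\|_N\le\|\Phi'(u)h\|_N+\|g\|_N\le CA\Lambda_j^mH_j.$$
Lemma {\rm\ref{l1}}, with $Y=F_N$ normed by $[\cdot]_{p(j)}$, gives $[e]_{p(j)}\le CA\Lambda_j^{m-N}H_j$. This is the conclusion of Lemma {\rm\ref{l4}}, with a single term.

The hypotheses of {\rm\cite{TZ}} provide these extra bounds, after lowering $N$ by a fixed amount. They also give $\|\Phi^\e(0)\|_0\lesssim\e^k$ and $\|\Phi^\e(0)\|_N\lesssim1$. A decomposition with one term, at $2^{jN}\asymp\e^{-k}$, then shows that $\|\Phi^\e(0)\|_{\s,q}\lesssim\e^{k(1-\s/N)}$. So under those hypotheses alone, a zero exists for small $\e$ whenever $k>\kappa+\g$ and $N$ is large.
\end{rem}

\section{Counterexamples: proof of Theorem \ref{th2}}\label{sec:cex}

Given frequencies $1\le\lambda_0\le\dots\le\lambda_n$, we let all the spaces be $\R^{n+1}$, with
\begin{equation}\label{norms}
|u|_s=\|u\|_s:=\max_{0\le j\le n}\lambda_j^s|u_j|.
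\end{equation}
From now on, subscripts on vectors denote coordinates. The projection $S_\theta$ on the coordinates with $\lambda_j\le\theta$ satisfies \eqref{smooth} with $C_0=1$.

For fixed $n$ we have $|u|_{\s,q}\asymp|u|_\s$, uniformly in the frequencies. For the upper bound, place the $j$-th coordinate in a block $i$ with $2^i\asymp\lambda_j$. For the lower bound, note that
$$|u_j|\le|u|_{\s,q}\sum_{i\ge0}2^{-i\s}\min(1,2^{iN}\lambda_j^{-N})\lesssim\lambda_j^{-\s}|u|_{\s,q}.$$

\subsection{A cascade of frequencies}

\begin{lem}\label{l5}
Let $n\ge1$, $0\le x_0\le\dots\le x_n$ and $y_0\in\R$. Define
\begin{equation}\label{rec}
y_j:=y_{j-1}-\kappa-mx_j+N(x_j-x_{j-1}),\qquad1\le j\le n,
\end{equation}
and assume that $rx_j>y_{j-1}$ for $1\le j\le n$. Take $\lambda_j=\e^{-x_j}$ in \eqref{norms}. Then there are real-analytic maps $\Phi^\e:\R^{n+1}\to\R^{n+1}$, with invertible derivatives, that satisfy Assumptions {\rm\ref{ass1}} and {\rm\ref{ass2}} with $d=r$ and any $\g,\g_1\ge0$, and such that
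$$\|\Phi^\e(0)\|_\s=\e^{\kappa+y_0-\s x_0}.$$
The map $\Phi^\e$ has a single zero, whose coordinates satisfy $u_j\asymp\e^{y_j}$ for small $\e$.
\end{lem}

\begin{proof}
For $1\le j\le n$, put
$$M_j:=\e^{-\kappa}\lambda_j^m,\qquad\pi_j:=(\lambda_{j-1}/\lambda_j)^N,\qquad\eta_j:=\pi_j\lambda_j^{-r},$$
$$G_j(t):=t+M_j\eta_j\arsinh(t/\eta_j).$$
Define
$$\Phi^\e(u)_0:=\e^\kappa(u_0-\e^{y_0}),\qquad\Phi^\e(u)_j:=\e^\kappa\big(G_j(u_j)-M_j\pi_ju_{j-1}\big).$$
The value of $\|\Phi^\e(0)\|_\s$ is clear. Since $G_j'(t)=1+M_j(1+t^2/\eta_j^2)^{-1/2}$ and $M_j\ge1$,
\begin{equation}\label{G}
1\le G_j'(t)\le2M_j,\qquad\frac{M_j\pi_j}{G_j'(t)}\le\pi_j+\lambda_j^r|t|.
\end{equation}

\emph{Direct bound.} For $s+m\le N$ we have $\lambda_j^{s+m}\pi_j\le\lambda_{j-1}^{s+m}$. Hence, at every point $u$,
\begin{equation}\label{lip}
\|(\Phi^\e)'(u)h\|_s\le3|h|_{s+m},\qquad-m\le s\le N-m.
\end{equation}

\emph{Inverse bound.} The derivative is triangular and invertible. If $(\Phi^\e)'(u)h=\e^\kappa g$, then $h_0=g_0$ and, by \eqref{G},
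$$|h_j|\le|g_j|+(\pi_j+\lambda_j^r|u_j|)|h_{j-1}|.$$
For $|u|_r\le1$, this gives $|h|_0\le2^{n+1}\|g\|_0$. For $0\le s\le N$ we have $\lambda_j^s\pi_j\le\lambda_{j-1}^s$, and therefore
$$\lambda_j^s|h_j|\le\|g\|_s+\lambda_{j-1}^s|h_{j-1}|+2^{n+1}|u|_{s+r}\|g\|_0.$$
By induction on $j$, we get \eqref{inverse} with a constant depending only on $n$.

\emph{The zero.} Each $G_j$ is an increasing bijection of $\R$, so there is exactly one zero. It is given by $u_0=\e^{y_0}$ and $G_j(u_j)=b_j$, where $b_j:=M_j\pi_ju_{j-1}$. Suppose that $u_{j-1}\asymp\e^{y_{j-1}}$, with $u_{j-1}>0$. Then $b_j\asymp\e^{y_j}$ by \eqref{rec}, and $0<u_j\le b_j$.

Write $b_j=M_j\eta_jL$, where $L:=\lambda_j^ru_{j-1}\asymp\e^{y_{j-1}-rx_j}$. By assumption, $L$ grows like a negative power of $\e$, while $\arsinh(M_jL/2)=O(|\log\e|)$. Thus, for small $\e$,
$$G_j(b_j/2)=b_j/2+M_j\eta_j\arsinh(M_jL/2)\le b_j.$$
It follows that $u_j\ge b_j/2$, and so $u_j\asymp\e^{y_j}$.
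\end{proof}

The zero leaves the unit ball of $E_r$ if $y_n<rx_n$. The next lemma shows how to arrange this, and it is here that the polynomial \eqref{P} appears.

\begin{lem}\label{l6}
Let $x_0\ge0$ and $y_0$ be such that $x_0+\kappa/m>0$ and
$$t_1:=\frac{y_0/r+\kappa/m}{x_0+\kappa/m}>1.$$
If $P>0$ on $[r,rt_1]$, then there are $n$ and $x_1,\dots,x_n$ as in Lemma {\rm\ref{l5}} such that $y_n<rx_n$.
\end{lem}

\begin{proof}
Consider first the limiting choice $x_j=y_{j-1}/r$ for all $j\ge1$. By \eqref{rec}, the numbers $X_j:=x_j+\kappa/m$ satisfy
$$rX_{j+1}=(N-m+r)X_j-NX_{j-1},\qquad j\ge1.$$
As long as the $X_j$ are positive, the ratios $t_j:=X_j/X_{j-1}$ therefore obey
$$t_{j+1}=t_j-\frac{P(rt_j)}{r^2t_j}.$$
While $t_j$ lies in $[1,t_1]$, it decreases at each step by at least a fixed positive amount. So there is $n\ge1$ with $t_1,\dots,t_n\ge1>t_{n+1}$. This means that $x_0\le\dots\le x_n$ and $y_n=rx_{n+1}<rx_n$.

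Now keep $n$, $x_0$ and $y_0$, and define instead $x_j:=\max(x_{j-1},y_{j-1}/r)+\iota$, with $y_j$ given by \eqref{rec}. These numbers depend continuously on $\iota$, and they are the previous ones when $\iota=0$. Any small $\iota>0$ gives the result.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem {\rm\ref{th2}}]
(i) Choose $\s'>\max(\s,r)$ such that $P>0$ on $[r,\s']$. Take $x_0>0$ so large that $\kappa+(\s'-\s)x_0>k$, and let $y_0:=\s'x_0$. Then $1<t_1\le\s'/r$. Lemmas \ref{l5} and \ref{l6} give a family with residual $o(\e^k)$, whose only zero satisfies $|u|_r\gtrsim\e^{y_n-rx_n}\to\infty$.

(ii) If $k<\kappa+\g$, choose $k<k'<\kappa+\g$ and take $\Phi^\e(u)=\e^\kappa u-\e^{k'}$ on $\R$. Its zero is outside $B^\e$.

Otherwise $\kappa\le k<\kappa+\mu_*\kappa$, so that $\kappa>0$. Take $x_0=0$ and $k-\kappa<y_0<\mu_*\kappa$. By \eqref{mustar},
$$r<rt_1=r+my_0/\kappa<r+m\mu_*=\s_-.$$
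Hence $P>0$ on $[r,rt_1]$, and we conclude as in (i).

(iii) By (ii), we may assume $k\ge\kappa$. We use Lemma \ref{l5} with $n=1$ and $y_0=y+\s x_0$, where $y>k-\kappa$. Then $\e^{-\kappa}\|\Phi^\e(0)\|_{\s,q}\asymp\e^y$, and $y_0/r>x_0$ because $\s>r$. For the limiting choice $x_1=y_0/r$, formula \eqref{rec} gives
$$y_1-\s x_1-y=\frac{(N-m-\s)y}r-\kappa-\frac{P(\s)}r\,x_0.$$
If $\s>\s_+$, the right side is negative for large $x_0$. If $\s\in[\s_-,\s_+]$ and $k<\kappa+\mu\kappa$, it is negative for $x_0=0$ and $k-\kappa<y<\mu\kappa$. The left side remains negative when $x_1$ is slightly increased, and then Lemma \ref{l5} applies. The only zero satisfies $\e^{-y}|u|_{\s,q}\gtrsim\e^{y_1-\s x_1-y}\to\infty$, so \eqref{est} fails.
\end{proof}

\begin{rem}
The conditions $N\ge N_*$ and $\s\ge\s_-$ are necessary even for a single map, with no small parameter. Take $\kappa=\g=k=0$ in case {\rm(i)}, and form the $c_0$-direct sum $f$ of the maps $\Phi^\e-\Phi^\e(0)$ over $\e=2^{-l}$, $l\ge1$, with $F_-=F_{-m}$. The tame bounds pass to the sum. So do continuity and G\^ateaux differentiability, by \eqref{lip}. The vectors $-\Phi^\e(0)$, each placed in its own summand, tend to $0$ in $F_{\s,q}$. For large $l$, they are not in the image under $f$ of the unit ball of $E_r$.
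\end{rem}

\section{A counterexample with tame second derivative: proof of Theorem \ref{th3}}\label{sec:cex2}

Let $0<\iota\le1$. Define $\lambda\ge1$, $M$ and $\rho$ by
$$\lambda^{N+\iota+2r-m}=\e^{-\kappa},\qquad M:=\lambda^{N+\iota},\qquad\rho:=\lambda^{-r}\log(2M).$$
We use the norms \eqref{norms} on $\R^2$, with $\lambda_0=1$ and $\lambda_1=\lambda$. Put
$$\phi(t):=1+\frac M{\cosh(\lambda^rt)},\qquad\psi(t):=\lambda^{-N}\int_0^t\big(\phi(t')-1\big)\,dt',$$
$$\Phi^\e(u):=\e^\kappa\big(u_0-\rho,\ \phi(u_0)u_1-\psi(u_0)\big).$$

\emph{Direct bounds.} Since $\e^\kappa M\lambda^{2r}=\lambda^m$, we have
$$\e^\kappa|\phi^{(i)}|\le2\lambda^m,\qquad\e^\kappa|\psi^{(i)}|\le2\lambda^{m-N},\qquad i=0,1,2.$$
Let $0\le s+m\le N$, so that $\lambda^{s+m-N}\le1$. The second component of $(\Phi^\e)'(u)h$ is $\e^\kappa(\phi h_1+\phi'u_1h_0-\psi'h_0)$. Hence
$$\|(\Phi^\e)'(u)h\|_s\le4\big(|h|_{s+m}+|u|_{s+m}|h|_0\big).$$
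The only nonzero component of $(\Phi^\e)''(u)(h,h')$ is
$$\e^\kappa\big(\phi'(h_0h_1'+h_1h_0')+\phi''u_1h_0h_0'-\psi''h_0h_0'\big),$$
and the bound on the second derivative follows in the same way. So does the bound on $\Phi^\e$, as $\rho$ is bounded.

\emph{Inverse bound.} We have $\phi\ge1$, $|\phi'|\le\lambda^r\phi$ and $|\psi'|\le\lambda^{-N}\phi$. If $(\Phi^\e)'(u)h=\e^\kappa g$, then $h_0=g_0$ and
$$|h_1|\le|g_1|+(\lambda^{-N}+\lambda^r|u_1|)|g_0|.$$
Thus $|h|_s\le2\|g\|_s+|u|_{s+r}\|g\|_0$ for $0\le s\le N$. This completes the proof of (a).

\emph{The residual.} For every $s$,
$$\|\Phi^\e(0)\|_s=\e^\kappa\rho=O\big(\e^{\kappa+\kappa r/(N+\iota+2r-m)}|\log\e|\big)\qquad\mbox{as }\e\to0.$$
This is $o(\e^k)$ if $\iota$ is small enough, which proves (b).

\emph{The zero.} The only zero is $u=(\rho,\psi(\rho)/\phi(\rho))$. Since $\cosh(\lambda^r\rho)\ge M$, we have $\phi(\rho)\le2$. On the other hand,
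$$\psi(\rho)\ge M\lambda^{-N-r}\int_0^{\log2}\frac{dt}{\cosh t}\ge\tfrac12M\lambda^{-N-r}.$$
Therefore $|u|_r\ge\lambda^\iota/4\to\infty$, which proves (c).

\emph{The case $k=\kappa$.} Take $\iota=1$, and replace $N$ in the construction by $N(\e):=m+1+|\log\e|^{1/2}$. Then $\log\lambda\sim\kappa|\log\e|^{1/2}$ and $\log M=O(|\log\e|)$. So $\lambda\to\infty$ and $\rho\to0$, and (b) and (c) hold.

Fix $s$. The constants in the bounds above do not depend on $N$, so (a) holds at the index $s$ whenever $N(\e)\ge\max(s,s+m)$. For the remaining values of $\e$, the frequency $\lambda$ is bounded in terms of $s$. The norms involved are then uniformly equivalent, and the bounds at the index $s$ follow from those at the index $0$. \qed

\end{document}
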